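\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[onehalfspacing]{setspace}
\usepackage{sectsty}
\sectionfont{\centering \Large \scshape}
\subsectionfont{\centering \large \scshape}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal{P}}

\title{\vspace{-1em}Sharp Thresholds for Cooperation and Forgiveness Between and Within Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the public goods game of \citet{ABFS}, in which groups move in an unknown order and see how many of their recent predecessors contributed. Their sufficient condition for full cooperation is exact: below their bound on the rate of return, nobody contributes in any Nash equilibrium. Our main result is that the same bound governs forgiveness. With samples of one group, groups of at least four players, and sufficiently many groups, a fully cooperative sequential equilibrium that can recover from a defection exists if and only if the return strictly exceeds the bound, which is close to two. The mixed strategies proposed earlier need a return that diverges with the number of groups, and no consistent beliefs support them. We also find the exact bound for groups of arbitrary sizes when the order of moves and the information can be designed.
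\medskip
\begin{flushleft}\textbf{Keywords}: Public Goods, Position Uncertainty, Forgiveness, Sequential Equilibrium.\end{flushleft}
\begin{flushleft}\textbf{JEL Codes}: C72, D82, H41\end{flushleft}
\end{abstract}

\newpage
\section{Introduction}

A self-interested player may pay for a public good if she thinks that others will follow her example. The simplest arrangement of this kind ends all contributions after one defection. Two questions then arise. How valuable must the good be for anyone to contribute? And how much more valuable must it be for cooperation to survive a mistake?

In this paper, we answer both questions in the model of \citet{ABFS}, henceforth ABFS.\footnote{We refer throughout to the arXiv text of their paper.} There, $N$ players move in $b$ groups of size $n$, observe the total contribution of the previous $m$ groups, and earn a return $r$ on the common fund. ABFS prove that permanent punishment sustains full cooperation when $r$ is at least
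\begin{equation}\label{eq:rstar}
r^*=\frac{2N}{N-n(m+1)+2}.
\end{equation}
For $m=1$, they also state that there are equilibria with a constant probability of forgiveness when $r$ exceeds some $r^\sharp<N$.

Our first contribution is to show that $r^*$ separates full provision from no provision at all. Below it, no use of mixing, asymmetric strategies or additional information produces a single contribution. The argument extends to groups of any sizes, where the best possible threshold depends on the Herfindahl index of those sizes.

Our second and main contribution is to replace $r^\sharp$ by its optimal value. The number $r^\sharp$ grows at least as fast as $b^{1-1/n}$, and we show that the corresponding profiles are not sequential equilibria when players observe the number of contributors. We construct different equilibria, in which a lone volunteer restarts cooperation. For $m=1$, $n\geq4$ and $b$ large, forgiveness is possible for every $r>r^*$, and for no other $r$. Neither the restriction on $n$ nor the one on $b$ can be dropped for symmetric equilibria. Recovery from a complete collapse of contributions is possible once $r$ is about three, and we identify the sense in which this constant is also sharp.

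The mechanism we study is due to \citet{GM}, who treat groups of size one; \citet{AG} test it in the laboratory. \citet{ABS} give sufficient conditions for unequal groups and ask whether mixed equilibria exist when $m>1$. We show that they do. Our result on unequal groups relates to work in which a designer controls the order of moves and what players learn \citep{Nishihara,Salcedo,DE}. It uses the signals of \citet{Nishihara} and a lottery over orders known from search games \citep{CDHW,Lidbetter}. The mixing in our main construction resembles the volunteer's dilemma of \citet{Diekmann}.

\section{The Model}

We use the game of ABFS. Nature splits $N=nb$ players into $b$ groups of size $n\geq2$ and orders the groups, uniformly at random and unobserved. The groups move in turn. Each member of the group in position $t$, called Group $t$, either contributes one unit or defects, without seeing what the other members do. If $g_t$ members of Group $t$ contribute, every player receives $\frac rN\sum_t g_t$, less one if she contributed. We assume $1<r<N$.

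Before moving, the members of Group $t$ see the sample
\[
\zeta=\Big(\min\{m,t-1\},\ \sum_{s=\max\{1,t-m\}}^{t-1}g_s\Big),
\]
where $1\leq m\leq b-2$. A strategy $\sigma_i(C\mid\zeta)$ gives the probability of contributing after each sample. Unless we say Nash equilibrium, an equilibrium is a sequential equilibrium \citep{KW}. It is \emph{fully cooperative} if everyone contributes on the path of play, and \emph{symmetric} if everyone uses the same strategy. Beliefs are \emph{uniform} if they are the limit obtained when the probability of a mistake is the same for all players and all samples.

A player's \emph{influence} is the expected number of contributions by others that she gains by contributing rather than defecting. A contribution costs her $1-r/N$ net, and each contribution by another player pays her $r/N$. Contributing is therefore optimal if and only if her influence is at least
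\[
K=\frac Nr-1>0,
\]
and defecting is optimal if and only if it is at most $K$. The condition $r\geq r^*$ reads $K\leq K^*$, where $K^*=n(b-m-1)/2$.

\section{Results}

We first determine when contributions are possible. We then turn to forgiveness, with $m=1$ and finally with $m>1$. The proofs are in the Appendix.

\begin{proposition}[All or Nothing]\label{prop:all}
If $r\geq r^*$, there is a fully cooperative equilibrium. If $r<r^*$, then in every Nash equilibrium nobody contributes on the path of play.
\end{proposition}

The first sentence is due to ABFS. The second follows from counting pairs of contributors. Every contributor must expect at least $K$ contributions after her own, but in any pair at most one player moves after the other.

This count does not use equal sizes or the sampling rule. Let the groups have sizes $1\leq n_1\leq\dots\leq n_b$ with sum $N$, and allow $0\leq m\leq b-2$. An \emph{$m$-protocol} consists of any lottery over allocations and orders, together with a private signal from a finite set for each player. Signals may depend in any way on Nature's moves and on the actions of earlier groups. We only require that a member of Group $t$ learn $\min\{m,t-1\}$, which is no restriction when $m=0$.

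\begin{proposition}[Arbitrary Groups and Information]\label{prop:general}
Let
\[
S=\sum_{j>m}n_j,\qquad K_m=\frac12\Big(S-\frac1S\sum_{j>m}n_j^2\Big).
\]
If $K>K_m$, nobody contributes on the path of any Nash equilibrium of any $m$-protocol. If $K\leq K_m$, some $m$-protocol has a fully cooperative equilibrium, even when group membership is fixed and commonly known.
\end{proposition}

With equal sizes, $K_m=K^*$. With $m=0$, the condition becomes
\[
r\geq\frac{2N}{N(1-H)+2},\qquad H=\sum_j\Big(\frac{n_j}{N}\Big)^2.
\]
Every merger of two groups thus raises the return that an unrestricted designer needs.

Now return to the game of ABFS and let $m=1$. We call the sample $(1,c)$ simply $c$. In a symmetric, fully cooperative profile, $p_c$ denotes the probability of contributing after $c$, so that $p_n=1$. A fully cooperative equilibrium is \emph{forgiving} if some unilateral defection is followed, with positive probability, by a group that contributes in full. For symmetric equilibria this means $p_{n-1}+p_0>0$. A symmetric one is \emph{fully forgiving} if full contribution can resume after every sample, which means $p_0>0$.

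The second half of Proposition 2 of ABFS concerns profiles with $p_0=\dots=p_{n-1}=\gamma$. It needs a correction.

\begin{proposition}[Constant Forgiveness]\label{prop:constant}
Let $m=1$ and $\gamma\in(0,1)$. The fully cooperative profile with $p_c=\gamma$ for all $c<n$ is not part of a sequential equilibrium for any $r$. Even with unrestricted beliefs, it is sequentially rational only if $r\geq N/(1+nb^{1/n})$.
\end{proposition}

ABFS compute one belief about position, conditional on the sample containing a defection. That is appropriate if players learn only whether the previous group contributed in full. In the stated model they learn more. One defection may be a fresh mistake, whereas several defections reveal that punishment is under way and so point to a later position. For example, with $b=3$ a player who sees two defections infers that she is last. The same $\gamma$ cannot make players indifferent after both kinds of sample.

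The existence of forgiving equilibria therefore has to be established anew. Our main result does so on the largest possible range.

\begin{proposition}[Forgiveness with $m=1$]\label{prop:main}
For every $n\geq4$ there are constants $b_0$ and $A$ such that the following hold for all $b\geq b_0$.
\begin{enumerate}
\item A forgiving equilibrium exists if and only if $r>r^*$. It can be taken to be symmetric and in mixed strategies.
\item A symmetric, fully forgiving equilibrium with uniform beliefs exists if $r\geq3+A/b$, and does not exist if $r\leq3-A/b$.
\end{enumerate}
\end{proposition}

Under constant forgiveness, a player restores cooperation only if her $n-1$ partners happen to contribute too. She is rarely pivotal unless punishments are short, and then little is at stake. Our equilibria instead treat a sample with exactly one contribution as an invitation to start again. Outside a range of very high returns, where a simpler profile works, they satisfy
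\begin{equation}\label{eq:box}
p_1\geq\frac25,\qquad p_c\leq\frac1{3n}\quad\text{for }c\notin\{1,n\}.
\end{equation}
Volunteers are scarce, so a volunteer is likely to be alone and hence pivotal.

The two thresholds reflect what players infer about their position. Under uniform beliefs, a player who sees a fresh defection expects about half of the population to move after her. A player who sees a collapse expects about a third, because a collapse persists. The second threshold parallels the value $3-3/(N+1)$ above which \citet{GM} obtain forgiveness among individuals. For $r$ below three, our proof of the first part may use consistent beliefs under which the first group errs more often than the others.

The next result explains the hypotheses of Proposition~\ref{prop:main}.

\begin{proposition}[Small Groups and Few Groups]\label{prop:limits}
Let $m=1$ and $b\geq4$. Suppose that $n\in\{2,3\}$, or that $n$ is sufficiently large given $b$. Then there is $r'>r^*$ such that no symmetric forgiving equilibrium exists for $r<r'$.
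\end{proposition}

Thus four is the smallest group size for which symmetric forgiveness extends all the way down to $r^*$, and $b_0$ must grow with $n$. Finally, longer samples also admit forgiveness at bounded returns.

\begin{proposition}[Mixed Strategies with $m>1$]\label{prop:long}
Let $m\geq2$. There is $r^\flat<N$ such that, for every $r\geq r^\flat$, the profile
\[
\sigma_i(C\mid\zeta)=
\begin{cases}
1,&\text{if $\zeta$ shows no defection},\\
\gamma,&\text{if $\zeta=(m,mn-1)$},\\
0,&\text{otherwise}
\end{cases}
\]
is part of an equilibrium for some $\gamma\in(0,1)$. For fixed $n$ and $m$, one can take $r^\flat\leq3+O(1/b)$.
\end{proposition}

\section{Conclusion}

When many groups of at least four players each observe their predecessor, any return that makes cooperation strictly worthwhile under permanent punishment also allows forgiveness. Players achieve this by using the number of contributions as a message. A fundraiser who reports that number, rather than only whether a target was met, gives donors a way to restart after a failure.

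Some questions remain. We have not computed $b_0$, and we have not determined the lowest return that allows forgiveness when $m>1$ or in the cases of Proposition~\ref{prop:limits}. The threshold $r^*$ is optimal over all strategies and beliefs, whereas the threshold of three for full forgiveness is proved optimal only for symmetric strategies and uniform beliefs.

\begin{thebibliography}{99}

\bibitem[Anwar et al.(2025)]{ABFS}
Anwar, C. M. S., Bruno, J., Foucart, R., \& SenGupta, S. (2025). Efficient public good provision between and within groups. \emph{Games and Economic Behavior}, 150, 183--190. arXiv:2303.10514.

\bibitem[Anwar et al.(2022)]{ABS}
Anwar, C. M. S., Bruno, J., \& SenGupta, S. (2022). A group public goods game with position uncertainty. arXiv:2210.08328.

\bibitem[Anwar and Georgalos(2024)]{AG}
Anwar, C. M. S., \& Georgalos, K. (2024). Position uncertainty in a sequential public goods game: An experiment. \emph{Experimental Economics}, 27, 820--853.

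\bibitem[Condon et al.(2009)]{CDHW}
Condon, A., Deshpande, A., Hellerstein, L., \& Wu, N. (2009). Algorithms for distributional and adversarial pipelined filter ordering problems. \emph{ACM Transactions on Algorithms}, 5(2).

\bibitem[Diekmann(1985)]{Diekmann}
Diekmann, A. (1985). Volunteer's dilemma. \emph{Journal of Conflict Resolution}, 29(4), 605--610.

\bibitem[Doval and Ely(2020)]{DE}
Doval, L., \& Ely, J. C. (2020). Sequential information design. \emph{Econometrica}, 88(6), 2575--2608.

\bibitem[Gallice and Monz\'on(2019)]{GM}
Gallice, A., \& Monz\'on, I. (2019). Co-operation in social dilemmas through position uncertainty. \emph{Economic Journal}, 129(621), 2137--2154.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, D. M., \& Wilson, R. (1982). Sequential equilibria. \emph{Econometrica}, 50(4), 863--894.

\bibitem[Lidbetter(2013)]{Lidbetter}
Lidbetter, T. (2013). Search games with multiple hidden objects. \emph{SIAM Journal on Control and Optimization}, 51(4), 3056--3074.

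\bibitem[Nishihara(1997)]{Nishihara}
Nishihara, K. (1997). A resolution of N-person prisoners' dilemma. \emph{Economic Theory}, 10(3), 531--540.

\bibitem[Nowak and Sigmund(1993)]{NS}
Nowak, M., \& Sigmund, K. (1993). A strategy of win-stay, lose-shift that outperforms tit-for-tat in the Prisoner's Dilemma game. \emph{Nature}, 364, 56--58.

\bibitem[Salcedo(2013)]{Salcedo}
Salcedo, B. (2013). Implementation without commitment in moral hazard environments. arXiv:1303.0916.

\end{thebibliography}

\newpage
\appendix
\numberwithin{equation}{section}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\renewcommand{\thesection}{Appendix \Alph{section}:}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}:}

\section{Proofs}

We use two elementary facts. The first is Chebyshev's sum inequality: under any probability weights, two nondecreasing sequences have nonnegative covariance. The second is that a binomial variable with $M$ trials takes any \emph{interior} value $0<j<M$ with probability at most $1/2$. Indeed, by the inequality of arithmetic and geometric means, the two neighboring probabilities sum to at least $2\sqrt{j(M-j)/((j+1)(M-j+1))}\geq1$ times the probability of $j$.

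\subsection{Proof of Propositions~\ref{prop:all} and~\ref{prop:general}}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For a nonzero, nonnegative vector $(g_t)$, consider the ratio $\sum_{s<t}g_sg_t/\sum_tg_t$. As a function of one coordinate $x$ it has the form $(xa+e)/(x+a)$ with $e\leq a^2$, so it is nondecreasing. At $(n_{m+1},\dots,n_b)$ it equals $K_m$. Hence every play satisfies
\begin{equation}\label{eq:pairs}
\sum_{m<s<t}g_sg_t\leq K_m\sum_{t>m}g_t.
\end{equation}

Fix a Nash equilibrium. Let $\chi_i$ indicate that Player $i$ moves after position $m$ and contributes, and let $Y_i$ be the total contribution of the groups after hers. She could defect whenever her position exceeds $m$. This changes nothing when $\chi_i=0$. When $\chi_i=1$, it saves her $1-r/N$ and costs her at most $rY_i/N$. Thus $E[\chi_iY_i]\geq KE[\chi_i]$. Summing over $i$ and using \eqref{eq:pairs},
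\[
K\,E\sum_{t>m}g_t\leq E\sum_{m<s<t}g_sg_t\leq K_m\,E\sum_{t>m}g_t.
\]
If $K>K_m$, nobody contributes after position $m$. A member of Group $t\leq m$ knows her position. If nobody contributes after her on the path, defecting cannot lower later contributions, so she defects. Backward induction proves the first claim.

Now let $K\leq K_m$. Put the $m$ smallest groups first. Choose the next group among the rest, taking $j$ with probability $n_j/S$, and order the remaining groups uniformly. Tell each member of Group $t$ only $\min\{m,t-1\}$ and whether anyone has defected so far. Let her contribute if and only if nobody has. After a defection her influence is zero. On the path, for distinct $j,l>m$, group $j$ precedes group $l$ with probability $\frac12+\frac{n_j-n_l}{2S}$. The influence of a member of $j$ is therefore
\[
\sum_{l>m,\ l\neq j}n_l\Big(\frac12+\frac{n_j-n_l}{2S}\Big)=K_m\geq K.
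\]
Members of the first $m$ groups have influence at least $S\geq K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The game is an $m$-protocol with $K_m=K^*$, which gives the second claim. For the first we recall the argument of ABFS. Let players contribute exactly when their sample shows no defection. A player who sees a defection has no influence, since her partners defect. On the path, her influence is $K^*$ if she is not in the first $m$ groups, and larger otherwise.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:constant}}

We first set up notation for this subsection and the next two. Let $m=1$ and $T=b-1$, so that $K^*=n(T-1)/2$. Fix a symmetric, fully cooperative profile $p$. Successive samples form a Markov chain that moves from $c$ to a $\mathrm{Bin}(n,p_c)$ variable, and $n$ is absorbing. Let $X_0,X_1,\dots$ be this chain started at $X_0=n-1$.

Let $n\ell_k(c)$ be the expected number of defections in $k$ consecutive groups, the first of which sees $c$. Then $\ell_0(c)=\ell_k(n)=0$ and $0\leq\ell_{k+1}(c)-\ell_k(c)\leq1$. Let $B_x\sim\mathrm{Bin}(n-1,x)$, and write $\beta_j=\Pr(B_x=j)$ when $x$ is clear. A player who has $k$ groups after her, and whose partners contribute with probability $x$, has influence
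\begin{equation}\label{eq:phi}
\phi_k(x)=nE\big[\ell_k(B_x)-\ell_k(B_x+1)\big].
\end{equation}
Her influence $\Phi_c$ at sample $c$ is the mean of $\phi_k(p_c)$ under her belief about $k$. On the path,
\[
\Phi_n=\frac nT\sum_{k=0}^{T-1}\ell_k(n-1).
\]
Members of Group 1 have influence $n\ell_T(n-1)\geq\Phi_n$, so they need no separate check.

A \emph{weight} is a nonnegative function $W$ on $\{0,\dots,T-1\}$, extended by zero to $k\geq T$. We write $|W|$ for its total mass, $E_W$ for the mean under $W/|W|$, and $W^{[j]}(k)=W(k+j)$ for its \emph{delay} by $j$. Given $\alpha,\alpha'\geq0$, not both zero, define
\begin{equation}\label{eq:W}
\omega(k)=\begin{cases}\alpha,&k=T-1,\\ \alpha',&0\leq k\leq T-2,\end{cases}
\qquad W_c=\sum_{j\geq0}\Pr(X_j=c)\,\omega^{[j]}\quad(c<n).
\end{equation}

\begin{lemma}\label{lem:beliefs}
\leavevmode
\begin{enumerate}
\item Under consistent beliefs, each player has a pair $(\alpha,\alpha')$ such that her belief about $k$ is proportional to $W_c$ at every sample $c<n$ with $W_c\neq0$. Every pair with $\alpha,\alpha'>0$ arises from consistent beliefs, simultaneously for all players. Uniform beliefs give $\alpha=\alpha'$.
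\item If $j\geq1$, $\omega^{[j]}\neq0$ and $y_k$ is nondecreasing, then $E_{\omega^{[j]}}y\leq E_{\omega^{[j-1]}}y$. The inequality is strict if $y_k$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take completely mixed profiles converging to $p$, and fix a player. Let $e$ and $e'$ be the average defection probabilities of the other players at $(0,0)$ and at $(1,n)$. Condition on her being in Group $t=b-k$. The probability that the first defection is a lone one in Group $s<t$ is $ne(1+o(1))$ for $s=1$ and $ne'(1+o(1))$ for $s>1$. The probability that the first group with a defection has several is $o(e+e')$. After a lone first defection in Group $s$, the law of her sample converges to that of $X_{t-s-1}$. Divide by $e+e'$ and pass to a subsequence along which $(e,e')/(e+e')$ converges to some $(\alpha,\alpha')$. This gives \eqref{eq:W}. For the converse, give all players the mistake probabilities $\alpha\varepsilon$ and $\alpha'\varepsilon$ at these two samples and let $\varepsilon\to0$.

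2. Both weights put mass $\alpha'$ on each $k<T-1-j$. The weight $\omega^{[j]}$ has no greater total mass, and has no mass above $T-1-j$. After normalization it is therefore first-order stochastically dominated by $\omega^{[j-1]}$. The two distributions differ, because the largest points of their supports differ.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
At every sample $c<n$, the influence with $k$ groups remaining is
\[
y_k=n\gamma^{n-1}(1-\gamma)\sum_{j<k}(1-\gamma^n)^j,
\]
which is strictly increasing in $k$. With $\nu=\sum_{j\geq1}(1-\gamma^n)^{j-1}\omega^{[j]}$, we have
\[
W_0=(1-\gamma)^n\nu,\qquad W_{n-1}=\omega+n\gamma^{n-1}(1-\gamma)\nu.
\]
If $\nu=0$, then $\omega$ is concentrated at $k=0$ and $\Phi_{n-1}=0<K$. Otherwise, indifference at both samples requires $E_\nu y=K=E_\omega y$, contrary to Lemma~\ref{lem:beliefs}. Finally, $y_k\leq(n/\gamma)\min\{1,b\gamma^n\}\leq nb^{1/n}$. Indifference under any beliefs thus requires $K\leq nb^{1/n}$.
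\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Fix $n\geq4$. Constants in $O(\cdot)$ depend only on $n$. Lemmas~\ref{lem:f}--\ref{lem:asym} estimate influences, Lemmas~\ref{lem:large} and~\ref{lem:small} construct the equilibria, and Lemma~\ref{lem:three} gives the lower bound for full forgiveness.

Call the samples $1,\dots,n-1$ \emph{inner}. From any sample the chain moves to $\{0,n\}$ with probability at least $2^{1-n}$, so the time it takes to reach this set has mean $O(1)$. Let $v_c$ be the probability of reaching $n$ before $0$ from $c$, with $v_0=0$ and $v_n=1$. Stopping at $\{0,n\}$ gives $\ell_k(c)=(1-v_c)\ell_k(0)+O(1)$, and hence
\begin{equation}\label{eq:approx}
\phi_k(x)=n\ell_k(0)\,E[v_{B_x+1}-v_{B_x}]+O(1).
\end{equation}
From any sample the chain reaches $n$ within two steps with probability at least $2^{1-n}p_0^n$. Thus, if $p_0>0$,
\begin{equation}\label{eq:crude}
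\Phi_0\leq n2^np_0^{-n}.
\end{equation}
Start the chain at $0$ and consider its first $k$ samples, including the initial one. Let $z_k$ be the expected number equal to $0$, and $h_k$ the expected number different from $n$. The sequence $h_k$ is concave, with $h_0=0$ and increments in $[0,1]$. A visit to $0$ is followed by an inner sample with probability at most $np_0$. Therefore $z_k\leq h_k$ and
\begin{equation}\label{eq:zh}
(1-p_0)z_k\leq\ell_k(0)\leq h_k\leq(1+O(p_0))z_k.
\end{equation}

Let $\bar p=1/(3n)$, and let $\cP$ be the set of profiles satisfying \eqref{eq:box}. On $\cP$ we have $v_1\geq p_1^n\geq(2/5)^n$. Define
\[
u_c=\frac{v_c}{v_1},\qquad \bar u=\max_{2\leq c\leq n-1}u_c,\qquad f(x)=E[u_{B_x+1}-u_{B_x}].
\]
The $u_c$ are bounded, so $f(x)=1+O(x)$. For $x\leq\bar p$, the probabilities $\beta_j$ are nonincreasing in $j$ and satisfy
\begin{equation}\label{eq:beta}
\beta_0\geq\tfrac23,\qquad\beta_1\geq3x\beta_0,\qquad\beta_2\leq\tfrac16\beta_1.
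\end{equation}

\begin{lemma}\label{lem:f}
For every $p\in\cP$:
\begin{enumerate}
\item $\bar u\leq0.3$, and $u_c\leq(n+1)p_c$ for $2\leq c\leq n-1$;
\item $f(x)\leq1-x$ for $x\leq\bar p$, and $f(\bar p)\leq0.656$;
\item $f(p_1)\geq(1-\bar u)\big(1+\frac{1-p_1}{4p_1}\big)\geq0.7$, and $f(p_1)\geq1.1$ if $p_1=2/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\leq\bar p$ we have $x^{n-2}/v_1\leq\frac{25}4\big(\frac5{6n}\big)^{n-2}<0.3$.

1. For $2\leq c\leq n-1$, conditioning on the next sample gives
\[
u_c\leq\big(1-(1-p_c)^n\big)\max\{1,\bar u\}+0.3p_c^2.
\]
Since $(1-\bar p)^n\geq(11/12)^4>0.706$, we get $\bar u\leq0.294\max\{1,\bar u\}+0.003$. Both claims follow.

2. Summation by parts gives
\begin{align*}
f(x)&=\beta_0-\beta_1+\sum_{j=2}^{n-1}(\beta_{j-1}-\beta_j)u_j+\frac{x^{n-1}}{v_1}\\
&\leq\beta_0-0.7\beta_1+0.3x.
\end{align*}
By \eqref{eq:beta}, $\beta_1\geq2x$, so $f(x)\leq\beta_0\leq1-x$. At $x=\bar p$ we have $\beta_0\leq e^{-1/4}<0.779$ and $\beta_1/\beta_0=\frac{n-1}{3n-1}\geq\frac3{11}$. Thus $f(\bar p)\leq0.779(1-2.1/11)+0.025<0.656$.

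3. Let $x=p_1$. Conditioning on the action of one player gives $v_1=Ev_{B_x}+xE[v_{B_x+1}-v_{B_x}]$. Hence, for any $\theta\in[\bar u,1]$,
\[
xf(x)=1-Eu_{B_x}\geq(1-\theta)(1-\beta_1)+\theta\beta_0.
\]
Moreover,
\[
\beta_1=\frac{n-1}{n-2}(1-x)\Pr\big(\mathrm{Bin}(n-2,x)=1\big)\leq\frac34(1-x).
\]
Taking $\theta=\bar u$ gives the first claim. Now take $x=2/5$ and $\theta=0.3$. If $n=4$, then $\beta_0=0.216$ and $\beta_1=0.432$. If $n\geq5$, then $\beta_1\leq0.3456$. In both cases $xf(x)>0.44$.
\end{proof}

The next lemma is exact, which matters because $K$ may be arbitrarily close to $K^*$.

\begin{lemma}\label{lem:path}
Let $p\in\cP$ and let beliefs be uniform. Then $\Phi_n\geq\Phi_{n-1}$. If $p_{n-1}=0$, then also $\Phi_n\geq\Phi_0$.
\end{lemma}

\begin{proof}
For $x\leq\bar p$, equation \eqref{eq:phi} gives
\begin{equation}\label{eq:low}
\frac{\phi_k(x)}n=\beta_0\ell_k(0)-\sum_{j=1}^{n-1}(\beta_{j-1}-\beta_j)\ell_k(j)
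\leq\beta_0\ell_k(0)-(\beta_1-\beta_2)\ell_k(2).
\end{equation}
For $k\geq1$, considering the event that the whole first group defects gives
\[
\ell_k(c)\geq(1-p_c)^n(1+\ell_{k-1}(0))\geq(1-p_c)^n\ell_k(0).
\]
In particular, $\ell_k(2)\geq\frac23\ell_k(0)$. By \eqref{eq:beta} and \eqref{eq:low},
\[
\phi_k(x)/n\leq\beta_0\big(1-\tfrac53x\big)\ell_k(0)\leq(1-x)^n\ell_k(0).
\]
It follows that $\phi_k(p_{n-1})\leq n\ell_k(n-1)$, and that $\phi_k(p_0)\leq n\ell_k(n-1)$ if $p_{n-1}=0$. Finally, Lemma~\ref{lem:beliefs} gives $nE_{W_c}\ell_k(n-1)\leq nE_\omega\ell_k(n-1)=\Phi_n$ for $c\in\{0,n-1\}$.
\end{proof}

In the construction we take $\alpha'=1$ and $\alpha=1+wT$, with $0\leq w\leq1/100$. Uniform beliefs correspond to $w=0$. If $p\in\cP$, $p_0+p_{n-1}>0$ and $T\geq3$, then every $W_c$ is nonzero. Put $U=E_\omega h$ and $U_c=E_{W_c}h$.

\begin{lemma}\label{lem:asym}
Consider a sequence with $b\to\infty$, $p\in\cP$, $p_0+p_{n-1}>0$, $p_0\to0$ and $wp_0=0$. Then $U\to\infty$, and for all $c<n$:
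\begin{enumerate}
\item $\Phi_c=nv_1\big(f(p_c)U_c+o(U)\big)$;
\item $U_0\geq(0.66-o(1))U$ and $U_0-o(U)\leq U_c\leq U$;
\item whenever $p_0=0$, the error in part 1 is $O(1)$, $U_c=U+O(1)$ for inner $c$, and
\[
U=\frac{1+2w}{2+2w}\,T+O(1),\qquad U_0=\frac{1+3w}{3+6w}\,T+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_T\geq\sum_{j<T}(1-p_0)^{nj}\to\infty$, and concavity gives $U\geq\frac{T-1}{2T}h_T$. Part 1 follows from \eqref{eq:approx} and \eqref{eq:zh}. If $p_0=0$, then $\ell_k(0)=h_k=k$ and the error is $O(1)$. Lemma~\ref{lem:beliefs} gives $U_c\leq U$.

\emph{Short delays.} Call a nonnegative sequence $(a_j)$ \emph{short} if $\sum ja_j=O(\sum a_j)$. Call a weight $W$ \emph{spread} if $\sum_{k<j}W(k)=O(j|W|/T)$ for all $j$. The weight $\omega$ is spread. Delaying a spread weight by $j$ changes $|W|$ by $O(j|W|/T)$ and changes $\sum_kW(k)h_k$ by at most $j|W|$. Since $h_k\leq T$, for spread $W$, short nonzero $(a_j)$ and large $T$ we obtain
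\begin{equation}\label{eq:delay}
E_{W'}h=E_Wh+O(1),\qquad\text{where }W'=\sum_ja_jW^{[j]}.
\end{equation}

Let $Q$ be the transition matrix restricted to inner samples, and let $G=\sum_{j\geq0}Q^j$. The entries of $G$ are $O(1)$. Counting only the visits to $c$ made from the first visit to $d'$ onward gives $G(d,d')G(d',c)\leq G(d',d')G(d,c)$. Hence
\[
\sum_j(j+1)Q^j(d,c)=G^2(d,c)\leq\operatorname{tr}(G)\,G(d,c),
\]
so $(Q^j(d,c))_j$ is short. Splitting paths at their last visit to $0$, if there is one, we get for inner $c$
\begin{equation}\label{eq:split}
W_c=\sum_{j\geq0}a_j\omega^{[j]}+\sum_{j\geq1}a'_jW_0^{[j]}.
\end{equation}
Here $a_j=Q^j(n-1,c)$ and $a'_j=\sum_{d=1}^{n-1}\Pr(\mathrm{Bin}(n,p_0)=d)\,Q^{j-1}(d,c)$. Both sequences are short.

\emph{The case $p_0=0$.} The second sum in \eqref{eq:split} vanishes, so $U_c=U+O(1)$ for inner $c$. Let $d_j$ be the probability that $X$ first reaches $0$ at time $j$. This sequence is short, since its sum is $1-v_{n-1}\geq0.7$. We have $W_0=\sum_jd_j\Omega^{[j]}$, where $\Omega=\sum_{j\geq0}\omega^{[j]}$ is the spread weight $\Omega(k)=T-k+wT$. By \eqref{eq:delay}, $U_0=E_\Omega k+O(1)$. Computing $E_\omega k$ and $E_\Omega k$ gives part 3. Part 2 follows because $(1/3)/(51/101)>0.66$.

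\emph{The case $w=0$.} Now $W_0(k)$ is the expected number of zeros among $X_0,\dots,X_{T-k-1}$. Uniformly in $k$,
\[
W_0(k)=(1-v_{n-1})z_{T-k}+O(1)=(1-v_{n-1})h_{T-k}+o(h_T).
\]
As $\sum_kh_{T-k}\geq Th_T/2$, the weight $W_0$ is spread. By \eqref{eq:delay} and \eqref{eq:split}, each $U_c$ is within $O(1)$ of a convex combination of $U$ and $U_0$. This gives $U_c\geq U_0-o(U)$. Also, $U_0$ is within $o(U)$ of the first ratio in
\[
\frac{\sum h_{T-k}h_k}{\sum h_{T-k}}
\geq\frac{\sum(T-k)h_k}{\sum(T-k)}
\geq\frac{\sum k(T-k)}{\sum k\,\sum(T-k)}\sum h_k=\frac23U,
\]
where sums run over $0\leq k\leq T-1$. Both inequalities are Chebyshev's, and use that $h_k/k$ is nonincreasing. The first applies the weights $T-k$ to $h_k$ and $h_{T-k}/(T-k)$. The second applies the weights $k$ to $T-k$ and $h_k/k$.
\end{proof}

\begin{lemma}\label{lem:large}
There are $b_1$, $K_0$ and $A_0$ such that a symmetric mixed forgiving equilibrium exists whenever $b\geq b_1$ and $K_0\leq K<K^*$. If also $K\leq N/3-A_0$, it can be taken to be fully forgiving, with uniform beliefs.
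\end{lemma}

\begin{proof}
Given $b\geq4$ and $K<K^*$, choose $0<\varepsilon<\min\{\bar p,1/b\}$ such that:
\begin{enumerate}
\item[(a)] $(1-\varepsilon)^nK^*\geq K$;
\item[(b)] under uniform beliefs, $\Phi_0<\Phi_{n-1}$ for all $p\in\cP$ with $p_0,p_{n-1}\leq\varepsilon$.
\end{enumerate}
To see that (b) can be met, let $p_0=p_{n-1}=0$. Both influences are then means of $\phi_k(0)=n(k-\ell_k(1))$, whose increments are at least $np_1^n$. The weights are $W_{n-1}=\omega$ and $W_0=\sum_{j\geq1}\omega^{[j]}$, so Lemma~\ref{lem:beliefs} gives the strict inequality. It extends to small $p_0$ and $p_{n-1}$ by continuity and compactness.

We distinguish Case I, $K\leq0.34N$, from Case II, $K>0.34N$. Consider the box with coordinates $(p_0,\dots,p_{n-2},s)$, and attach a function $F$ to each coordinate as follows.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{Case I}}&\multicolumn{2}{c}{\text{Case II}}\\
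\text{coordinate}&\text{range}&F&\text{range}&F\\\hline
p_0&[0,\bar p]&\Phi_0-K&\{0\}&0\\
p_1&[2/5,1]&\Phi_1-\Phi_0&[2/5,1]&\Phi_1-\Phi_{n-1}\\
p_c,\ 2\leq c\leq n-2&[0,\bar p]&\Phi_c-K&[0,\bar p]&\Phi_c-K\\
s&[0,\bar p]&\Phi_{n-1}-K&[-1/100,\bar p]&\Phi_{n-1}-K
\end{array}
\]
A point of the box determines a profile in $\cP$ and consistent beliefs through
\[
p_{n-1}=\max\{s,\varepsilon-p_0,0\},\qquad w=\max\{-s,0\}.
\]
We always have $wp_0=0$ and $p_0+p_{n-1}\geq\varepsilon$. All the $W_c$ are thus nonzero, and $F$ is continuous. Apply Brouwer's theorem to the map that adds $F$ to a point and projects the result onto the box. At a fixed point,
\begin{equation}\label{eq:fixed}
\begin{aligned}
&F\geq0\text{ for each coordinate above its lower endpoint},\\
&F\leq0\text{ for each coordinate below its upper endpoint}.
\end{aligned}
\end{equation}
To obtain $b_1$ and $K_0$, it suffices to show that along any sequence with $b\to\infty$ and $K\to\infty$ these fixed points are eventually equilibria. The statements below hold far enough along such a sequence.

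\emph{Step 1: $p_0\to0$ and $\Phi_0\leq K$.} In Case I, $p_0>0$ implies $\Phi_0\geq K$, so $p_0\to0$ by \eqref{eq:crude}. Thus $p_0<\bar p$ and $\Phi_0\leq K$. Lemma~\ref{lem:asym} now applies in both cases. In Case II it gives $\Phi_0\leq0.337N+O(1)<K$.

\emph{Step 2: $p_c<\bar p$ for $2\leq c\leq n-1$.} If $p_c=\bar p$, then \eqref{eq:fixed} gives $\Phi_c\geq K$. But Lemmas~\ref{lem:f} and~\ref{lem:asym} give
\[
\Phi_c\leq nv_1(0.656+o(1))U<nv_1(0.66-o(1))U\leq\Phi_0\leq K,
\]
a contradiction. By \eqref{eq:fixed} and Step 1, play is therefore optimal at the samples $0,2,\dots,n-2$. Also $\Phi_{n-1}\leq K$, with equality unless $s$ is at its lower endpoint.

\emph{Step 3: $p_1>2/5$.} If $p_1=2/5$, then $\Phi_1\geq nv_1(1.1U_1-o(U))$. In Case I this exceeds $\Phi_0=nv_1(U_0+o(U))$. In Case II it exceeds $\Phi_{n-1}$, because $U_1=U+O(1)$ and $\Phi_{n-1}\leq nv_1U+O(1)$. Either conclusion contradicts \eqref{eq:fixed}. Hence the function attached to $p_1$ is nonnegative, and is zero if $p_1<1$. Play at sample $1$ is thus optimal provided that $\Phi_0=K$ in Case I, or $\Phi_{n-1}=K$ in Case II.

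\emph{Step 4: Case I.} If $p_0>0$, then $\Phi_0=K$ and play at sample $1$ is optimal. If $p_0=0$, then
\[
\Phi_1\geq0.35v_1N-O(1),\qquad\Phi_0=v_1N/3+O(1).
\]
So $\Phi_1>\Phi_0$, which forces $p_1=v_1=1$. Then $\Phi_1>K$, and play at sample $1$ is again optimal. Moreover,
\begin{equation}\label{eq:third}
p_0=0\quad\text{implies}\quad K\geq\Phi_0=N/3+O(1).
\end{equation}

Suppose that $s=0$ and $p_0<\varepsilon$. By (b), $\Phi_0<\Phi_{n-1}\leq K$, so $p_0=0$. Then $v_1=1$ and $p_{n-1}=\varepsilon\to0$. This gives $\Phi_{n-1}=(1/2+o(1))N>K$, a contradiction. There remain two possibilities. Either $s>0$ and $\Phi_{n-1}=K$, or else $s=0$, $p_0\geq\varepsilon$, $p_{n-1}=0$ and $\Phi_0=K$. In both, play at sample $n-1$ is optimal, and Lemma~\ref{lem:path} gives $\Phi_n\geq K$.

\emph{Step 5: Case II.} Suppose that $s=-1/100$ along a subsequence. Then $p_{n-1}=\varepsilon\to0$, and
\[
\Big(\frac{51}{101}+o(1)\Big)v_1N=\Phi_{n-1}\leq K<\frac N2.
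\]
Hence $p_1^n\leq v_1\leq101/102+o(1)$, so $p_1$ stays bounded away from $1$. If $2\leq c\leq n-2$ and $p_c>0$, then $\Phi_c=K\geq\Phi_{n-1}$, and Lemma~\ref{lem:asym} gives $f(p_c)\geq1-o(1)$. By parts 2 and 1 of Lemma~\ref{lem:f}, all these $p_c$ tend to zero, and so does $\bar u$. By part 3 of that lemma, $\liminf f(p_1)>1$. Thus $\Phi_1>\Phi_{n-1}$ while $p_1<1$, contrary to \eqref{eq:fixed}.

Therefore $s>-1/100$ and $\Phi_{n-1}=K$, so play is optimal at the samples $n-1$ and $1$. If $s\geq0$, beliefs are uniform and Lemma~\ref{lem:path} gives $\Phi_n\geq K$. If $s<0$, then $p_{n-1}=\varepsilon$ and $p_0=0$, so $\Phi_n\geq(1-\varepsilon)^nK^*\geq K$ by (a).

In both cases we have an equilibrium. It is mixed and forgiving because $0<\max\{p_0,p_{n-1}\}<1$. The last claim of the lemma follows from \eqref{eq:third}.
\end{proof}

For bounded $K$ we use a randomized variant of win-stay, lose-shift \citep{NS}.

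\begin{lemma}\label{lem:small}
For every $K_0$ there is $b_2$ such that a symmetric, mixed, fully forgiving equilibrium with uniform beliefs exists whenever $b\geq b_2$ and $0<K\leq K_0$.
\end{lemma}

\begin{proof}
Let $p_0=\gamma\in[0,1)$ and $p_c=0$ for inner $c$. For $k\geq1$, all inner samples have $\ell_k(c)=1+\ell_{k-1}(0)$, so $0\leq\ell_k(1)-\ell_k(0)\leq1$. Defection is optimal at these samples, since $\phi_k(0)=n(\ell_k(0)-\ell_k(1))\leq0$. At sample $0$,
\[
\phi_k(\gamma)=n\Big[\gamma^{n-1}\ell_k(1)-(1-\gamma)^{n-1}\big(\ell_k(1)-\ell_k(0)\big)\Big]\leq n\ell_k(n-1).
\]
Lemma~\ref{lem:beliefs} gives $\Phi_0\leq\Phi_n$, so it suffices to find $\gamma>0$ with $\Phi_0=K$.

The influence $\Phi_0$ is continuous in $\gamma$ and vanishes at $\gamma=0$. Fix $\gamma\in(0,1)$. Over an infinite horizon, $X$ makes $\gamma^{-n}$ visits to $0$ on average. Thus $\ell_k(1)$ has a finite limit of at least $(1-\gamma)\gamma^{-n}$, and $\phi_k(\gamma)$ has a finite limit of at least $n(1/\gamma-2)$. The weight $W_0(k)$ increases to $\gamma^{-n}$ as $T-k\to\infty$, so $\Phi_0\to\lim_k\phi_k(\gamma)$ as $b\to\infty$. Choose $\gamma$ with $n(1/\gamma-2)>K_0$ and apply the intermediate value theorem on $[0,\gamma]$.
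\end{proof}

\begin{lemma}\label{lem:three}
Every symmetric, fully forgiving equilibrium with uniform beliefs satisfies $K\leq N/3+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $b$ is large and $K\geq N/3$. Since $\Phi_n>0$, we have $p_{n-1}<1$ and so $W_0\neq0$. Since $p_0>0$, we have $\Phi_0\geq K$, and \eqref{eq:crude} gives $p_0=O(b^{-1/n})$. By \eqref{eq:approx},
\[
N/3\leq n\ell_T(0)\big(v_1+O(p_0)\big)+O(1).
\]
Thus $v_1\geq1/4$ and $\ell_T(0)\geq T/4$. Each visit to $0$ is the last with probability at least $np_0(1-p_0)^{n-1}v_1$, so $z_T=O(1/p_0)$. By \eqref{eq:zh}, $p_0=O(1/T)$. Equations \eqref{eq:approx} and \eqref{eq:zh} now give $\phi_k(p_0)\leq nz_k+O(1)$ for $k<T$. It remains to bound $E_{W_0}z$.

Let $\tau_0<\tau_1<\cdots$ be the times at which $X$ visits $0$. Put $d_a=\max\{T-\tau_a,0\}$, with $d_a=0$ if there is no such visit. Then $|W_0|=E\sum_ad_a$. Writing $P$ for the transition matrix, we have $z_k-1\leq\sum_{j=1}^kP^j(0,0)$. The Markov property therefore gives
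\[
\sum_kW_0(k)(z_k-1)\leq\sum_{0\leq i<l<T}(T-l)\Pr(X_i=X_l=0)=E\sum_aa\,d_a.
\]
On every path, $d_a\leq T-a$ and $d_{a+1}\leq\max\{d_a-1,0\}$ for $0\leq a<T$. Hence $d_a/(T-a)$ is nonincreasing on this range. Chebyshev's inequality with weights $T-a$ yields
\[
\sum_aa\,d_a\leq\frac{\sum_{a<T}a(T-a)}{\sum_{a<T}(T-a)}\sum_ad_a=\frac{T-1}3\sum_ad_a.
\]
So $E_{W_0}z\leq(T+2)/3$, and $K\leq\Phi_0\leq N/3+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Lemmas~\ref{lem:large} and~\ref{lem:small} give existence for all $r>r^*$, and Proposition~\ref{prop:all} excludes $r<r^*$. Let $r=r^*$ and $b\geq4$, and consider any fully cooperative equilibrium, symmetric or not. A player who sees $n$ has influence $K^*$ only if nobody ever contributes after her defection. She may be in Group 2, and any other player may be in Group 3 or in Group 4. So all players defect with certainty at the samples $n-1$ and $0$, and the equilibrium is not forgiving. This proves part 1.

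If $b\geq A$, then $r\geq3+A/b$ implies $K\leq N/3-nA/12$, and $r\leq3-A/b$ implies $K\geq N/3+nA/9-1$. For $A$ and $b_0$ large enough, part 2 follows from Lemmas~\ref{lem:large}--\ref{lem:three}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}

\begin{proof}
Fix $n$ and $b\geq4$. If the claim fails, then by Proposition~\ref{prop:all} there are symmetric forgiving equilibria along a sequence with $K\to K^*$. Fix a player, normalize her pair in Lemma~\ref{lem:beliefs} so that $\alpha+\alpha'=1$, and pass to a subsequence along which this pair and $p$ converge. Since $T\geq3$, we have $\omega^{[1]}\neq0$ for every such pair. Below, $\ell$, $\phi$ and $\omega$ denote limits.

The condition $\Phi_n\geq K$ forces $\ell_k(n-1)=k$ for $k=1,2$, so $p_{n-1}\to0$ and $p_0\to0$. Put $x=\lim p_1$ and $y_k=k-\ell_k(1)$. Then $\phi_k(0)=ny_k$, and Lemma~\ref{lem:beliefs} gives
\[
\lim\Phi_{n-1}=nE_\omega y,\qquad\limsup\Phi_0\leq nE_{\omega^{[1]}}y.
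\]
As $0<\max\{p_0,p_{n-1}\}<1$, we have $\max\{\Phi_0,\Phi_{n-1}\}=K$. Hence $y\neq0$, and so $x>0$. For $n=2$ this contradicts $p_{n-1}\to0$.

Let $n\geq3$. The increments of $y$ are at least $x^n$. Applying Lemma~\ref{lem:beliefs} to $y_k-x^nk$ gives
\[
E_{\omega^{[1]}}y\leq E_\omega y-\delta x^n,\qquad
\delta=\min_{\alpha+\alpha'=1}\big(E_\omega k-E_{\omega^{[1]}}k\big)>0,
\]
where $\delta$ depends only on $b$. Eventually $\Phi_0<\Phi_{n-1}=K$, so $p_0=0$ and $p_{n-1}>0$. Then $W_1$ is a nonzero combination of delays by at least one step. Along a further subsequence $W_1/|W_1|$ converges to a distribution $\nu$ on $\{0,\dots,T-2\}$. Using Lemma~\ref{lem:beliefs} and $\Phi_1\geq K$, we obtain
\begin{equation}\label{eq:limit}
E_\omega y=\frac{T-1}2,\qquad E_\nu y\leq\frac{T-1}2-\delta x^n,\qquad E_\nu\frac{\phi_k(x)}n\geq\frac{T-1}2.
\end{equation}

\emph{Groups of three.} Put $a=3x(1-x)^2$ and $v=x^3/(1-a)$, and note that $v\leq x$. We have $y_{k+1}-y_k=xa^k+v(1-a^k)$, so $vk\leq y_k\leq xk$. The equality in \eqref{eq:limit} gives $x\geq1/2$. Then
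\[
x^2(4-3x)-(1-a)=(1-x)(2x-1)\geq0,
\]
so $x(4-3x)v\geq x^2$. By \eqref{eq:phi},
\[
\phi_k(x)/3=y_k+x^2k-x(4-3x)y_k\leq y_k.
\]
This contradicts the two inequalities in \eqref{eq:limit}.

\emph{Large groups.} The binomial distribution is unimodal and $0\leq\ell_k\leq k$, so $\phi_k(x)\leq nk\max_j\beta_j$. By \eqref{eq:limit}, $\max_j\beta_j>1/2$. The maximum is therefore attained at $j=0$ or $j=n-1$.

If $\beta_0>1/2$, then $x<1-2^{-1/(n-1)}$. A group that sees $1$ contributes nothing with probability at least $(1-x)/2$, so
\[
\frac{T-1}2\leq y_{T-1}\leq x+\frac{1+x}2(T-2).
\]
This says $xT\geq1$, which fails for large $n$.

If $\beta_{n-1}>1/2$, then $x>2^{-1/(n-1)}$ and $x^n>1/4$. Conditioning on one player's contribution gives
\[
y_k+1\geq y_{k+1}\geq x+xE[k-\ell_k(B_x+1)]\geq x+x\phi_k(x)/n.
\]
Taking means under $\nu$ and using \eqref{eq:limit}, we get $\delta/4\leq(1-x)b/2$. This also fails for large $n$.
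\end{proof}

\subsection{Proof of Proposition~\ref{prop:long}}

\begin{proof}
Here constants may depend on $n$ and $m$. Let mistakes have probability $\varepsilon$ at the sample $(m-1,(m-1)n)$, which only Group $m$ can see, and $\varepsilon^2$ elsewhere. In the limit, a player who sees $(m,mn-1)$ believes that the only mistake was a lone defection in Group $m$.

Once a sample shows two or more defections, the profile prescribes that nobody contribute again. We call this a collapse. A player who is told to defect cannot prevent it. If $n\geq3$, her partners supply two defections. If $n=2$, her partner supplies one, and a second remains in the next sample unless she samples $m$ groups and sees exactly two defections, both in the oldest. For $\gamma\in(0,1)$, the sample $(m,mn-2)$ has probability of order $\varepsilon$, whereas this exception has probability $o(\varepsilon)$. Defection is thus optimal wherever it is prescribed.

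Let $J(\gamma)$ and $L(\gamma)$ be the influences at $(m,mn-1)$ and $(m,mn)$. Both are continuous on $[0,1)$, with $J(0)=0$ and $L>0$. Members of the first $m$ groups who see no defection have influence at least $L(\gamma)$. For $\gamma>0$ we also have $J(\gamma)>0$. Indeed, a contribution either prevents a collapse, clears the next sample of defections, or leaves a collapse in place. In Group $m+1<b$ it prevents a collapse with positive probability.

Let $v$ be the probability, over an infinite horizon, that a fresh lone defection is eventually followed by a sample with no defection. Put $a=n\gamma^{mn-1}(1-\gamma)$. This is the probability that the next $m-1$ groups contribute in full and the following one has a single defection, which restarts the process. Hence $v=\gamma^{mn}/(1-a)$. Since $ma$ is an interior binomial probability, $a\leq1/4$. In particular, recovery or collapse occurs after $O(1)$ groups on average.

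Let $\bar\gamma$ be the smallest $\gamma$ with $v=1/3$. Then $\bar\gamma^{mn}\geq1/4$, so $\bar\gamma^{n}\geq1/2$. For $\gamma\leq\bar\gamma$,
\[
L(\gamma)=(1-v)N/2+O(1)\geq N/3-O(1).
\]
At $\bar\gamma$, a player who sees $(m,mn-1)$ expects $b-O(1)$ groups after her. If the observed defection will remain in the next sample, contributing raises the probability of recovery from zero to at least $v=1/3$. Otherwise it raises that probability by at least $\bar\gamma^{n-1}(1-v)\geq1/3$. Thus $J(\bar\gamma)\geq N/3-O(1)$.

Set
\[
K^\flat=\min\Big\{J(\bar\gamma),\ \min_{0\leq\gamma\leq\bar\gamma}L(\gamma)\Big\}>0.
\]
For $K\leq K^\flat$, the intermediate value theorem gives $\gamma\in(0,\bar\gamma]$ with $J(\gamma)=K\leq L(\gamma)$, and hence an equilibrium. Take $r^\flat=N/(1+K^\flat)\leq3+O(1/b)$.
\end{proof}

\end{document}
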